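\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\s{\mathfrak s}
\newcommand\tz{\mathfrak t_0}
\newcommand\gl{\mathfrak{gl}}
\renewcommand\sl{\mathfrak{sl}}
\renewcommand\sp{\mathfrak{sp}}
\newcommand\sym{\mathfrak{sym}}
\newcommand\La{\Lambda}
\newcommand\e{\varepsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\rk{\operatorname{rank}}

\begin{document}

\title[Non-degenerate structures in higher dimensions]{Non-degenerate Para-Complex and Almost Complex Structures in Higher Dimensions with Large Symmetry Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be an almost para-complex or almost complex structure with surjective Nijenhuis tensor on a manifold of dimension $2n\ge8$. We prove that its symmetry algebra has dimension at most $n^2-2n+7$, and we classify locally the structures attaining this bound. In contrast with dimension 6 there is no gap: the value $n^2-2n+6$ occurs. It is also the exact threshold from which the symmetry algebra must be locally transitive. The bound extends to all non-degenerate almost product structures in dimension $2n\geq8$.
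\end{abstract}

\maketitle

\section{Introduction and main results}

Let $J\ne\pm\mathbf 1$ be an endomorphism of $TM$ with $J^2=\mathbf 1$ (an almost product structure) or $J^2=-\mathbf 1$ (an almost complex structure). Its eigenbundles give a splitting $T^\C M=\Delta_+\oplus\Delta_-$. The Nijenhuis tensor $N_J$ amounts to the two maps $\La^2\Delta_\pm\to\Delta_\mp$ induced by the bracket of vector fields, and $J$ is \emph{non-degenerate} if both are onto. As in \cite{KW2}, an almost product structure with $\rk\Delta_+=\rk\Delta_-$ is called \emph{para-complex}. We write $\sym(M,J)$ for the Lie algebra of vector fields preserving $J$.

Non-degenerate structures first appear in dimension 6, where their symmetries are well understood. For para-complex structures, Kruglikov and Winther \cite{KW2} showed that the maximal symmetry dimension is 14, that the next one is 10, and that symmetry dimension at least 9 forces local transitivity. The same numbers hold for almost complex structures \cite{K,KW1}, see also \cite{AKW}. In dimension $2n>6$, Kruglikov \cite{K} proved that $\dim\sym(M,J)<2(n^2+n)$ for non-degenerate almost complex structures. We know of no sharp bound in any dimension above 6.

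We settle the three questions (maximum, gap, transitivity) in every even dimension, for both geometries. Throughout, $k=n-3$.

\begin{theorem}\label{T1}
Let $(M,J)$ be a connected non-degenerate para-complex or almost complex manifold of dimension $2n\ge8$. Then
$$\dim\sym(M,J)\le n^2-2n+7 .$$
In the case of equality $\sym(M,J)$ is transitive at every point, and $(M,J)$ is locally isomorphic to a homogeneous model with one of the following symmetry algebras:
\begin{itemize}
\item $(\sp(4,\R)\oplus\gl(k,\R))\ltimes(\R^4\otimes\R^k)$, which gives exactly one para-complex and exactly one almost complex model;
\item for even $k$, $(\s\oplus\gl(k/2,\HH))\ltimes\Hom_\HH(\HH^{k/2},\HH^2)$ with $\s=\sp(2)$ or $\sp(1,1)$, each of which gives exactly one almost complex model.
\end{itemize}
The automorphism groups of all these models have dimension $n^2-2n+7$.
\end{theorem}

For $k=0$ these are the 10-dimensional \emph{sub}maximal models of \cite{KW1,KW2}. So the $G_2$-models are an exception to the general pattern. The gap is special to dimension 6 as well.

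\begin{theorem}\label{T2}
For every $n\ge4$ there are homogeneous non-degenerate para-complex and almost complex structures on $\R^{2n}$ with $\dim\sym(M,J)=n^2-2n+6$.
\end{theorem}

\begin{theorem}\label{T3}
If $(M,J)$ is as in Theorem \ref{T1} and $\dim\sym(M,J)\ge n^2-2n+6$, then the union of the open orbits is dense. For every $n\geq4$ both geometries have examples with $\dim\sym(M,J)=n^2-2n+5$ and no open orbit.
\end{theorem}

Above dimension 6 the eigenbundles of a non-degenerate almost product structure may have different ranks. This does not raise the maximum.

\begin{theorem}\label{T4}
Let $J$ be a non-degenerate almost product structure on a connected manifold $M$, with eigenbundles of ranks $p\le q$. Then
$$\dim\sym(M,J)\le\dim M+p^2-3p+8,$$
and for every $p\ge3$ equality is attained with $q=3p-6$. If $\dim M=2n\ge8$ and $p<q$, then $\dim\sym(M,J)\le n^2-2n+7$. Here equality holds only for $(p,q)=(4,6)$ and, up to the sign of $J$, for a single local model, with algebra $(\g_2^*\oplus\R)\ltimes\R^7$.
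\end{theorem}

For $p=3$ the first inequality is the bound 14 of \cite{KW2}. We do not determine the exact maximum in odd dimensions, and we do not classify the submaximal structures.

The arguments of \cite{KW1,KW2} rest on lists of subalgebras of real forms of $\sl_3(\C)$. In their place we use the local structure theorem of Brion, Luna, Vust and Knop \cite{BLV,Kn}, together with generic initial spaces in the spirit of Galligo \cite{Ga}. No computer calculations are needed.

\section{1-jet determination and the possible isotropy}\label{S2}

Fix $o\in M$ and let $V,W$ be the fibers of $\Delta_\pm$ at $o$. The Nijenhuis tensor gives surjections
$$\alpha:\La^2V\to W,\qquad\beta:\La^2W\to V.$$
Let $\h\subset\gl(V)\oplus\gl(W)$ be their stabilizer. By surjectivity, $\h$ acts faithfully on each of $V$ and $W$. The following argument is taken from \cite{K,KW2}.

\begin{lem}\label{L1}
A symmetry is determined by its 1-jet at $o$. Hence $\dim\sym(M,J)\le\dim M+\dim_\C\h$, with equality if and only if the orbit of $o$ is open and the complexified isotropy algebra is $\h$.
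\end{lem}

\begin{proof}
Differentiate the equations $L_XJ=0$ and $L_XN_J=0$ once. The symbol of the resulting second order system has as its kernel the symmetric bilinear maps $\phi$ with $\phi(u,\cdot)\in\h$ for all $u$. For these, $\phi(V,W)\subset V\cap W=0$. So for $v\in V$ the element $\phi(v,\cdot)\in\h$ kills $W$ and is zero, and the same holds with $V,W$ exchanged. The symbol is therefore injective everywhere, and the 1-jet of $X$ satisfies a linear ODE along any curve.
\end{proof}

Suppose that $\dim V=\dim W=n\ge4$. We call $(\alpha,\beta)$ \emph{special} if there are splittings $V=\langle r\rangle\oplus N$, $W=\langle r'\rangle\oplus N'$, an isomorphism $v\mapsto v'$ of $N$ onto $N'$, a form $\omega\in\La^2N^*$ of rank 2 and constants $c_1,c_2\ne0$ such that
\begin{equation}\label{nf}
\begin{aligned}
\alpha(r,v)&=v',&\alpha(v_1,v_2)&=\omega(v_1,v_2)\,r',\\
\beta(r',v')&=c_1v,&\beta(v_1',v_2')&=c_2\,\omega(v_1,v_2)\,r .
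\end{aligned}
\end{equation}
Here $N=\{v:\rk\alpha(v,\cdot)\le2\}$, and similarly for $N'$. So $N$, $N'$, the lines $\langle r\rangle=\beta(N',N')$, $\langle r'\rangle=\alpha(N,N)$ and the $k$-dimensional space $U=\ker\omega$ are canonical. The ratio $c=c_2/c_1$ does not change when $r$ and $\omega$ are rescaled, so it is an invariant. From \eqref{nf},
$$\h=\{x\in\gl(V):\ xN\subset N,\ xU\subset U,\ xr=-\operatorname{tr}(x|_{N/U})\,r\},$$
which has dimension $k^2+2k+4=n^2-4n+7$. The center of $\h$ is spanned by the element $z$ acting on $N,\ r,\ N',\ r'$ with eigenvalues $1,-2,-1,2$ respectively.

\begin{prop}\label{P1}
If $\dim V=\dim W=n\ge4$, then $\dim\h\le n^2-4n+7$, with equality only for special pairs.
\end{prop}

Together with Lemma \ref{L1}, this gives the inequality in Theorem \ref{T1}.

\section{The bound on the isotropy}\label{S3}

This section proves Proposition \ref{P1}. In \S\S\ref{S31}--\ref{S32} we assume only $n=\dim V\ge4$, unless stated otherwise.

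\subsection{The local structure theorem}\label{S31}
Put $K=\ker\alpha\subset\La^2V$ and
$$\gamma:\La^2(\La^2V)\to V,\qquad\gamma(\kappa,\kappa')=\beta(\alpha\kappa,\alpha\kappa').$$
The map $\gamma$ is onto, and $\h$ is the stabilizer of $(K,\gamma)$ in $\gl(V)$. Thus $\dim\h=n^2-\dim X$, where $X$ is the $GL(V)$-orbit of $(K,\gamma)$.

Fix a basis $e_i$ of $V$, with dual basis $e^i$. Let $B$ be the upper triangular group, and let $t_1,\dots,t_n$ be the coordinates on the diagonal subalgebra $\mathfrak t$. We use the local structure theorem in the following form (\cite[\S2]{Kn}, \cite[Theorem 4.7]{T}).

\smallskip
\emph{For an irreducible $GL(V)$-variety $X$ there are a parabolic subgroup $P=P_u\rtimes L\supset B$, with $L$ block diagonal, and an $L$-stable locally closed subvariety $Z\subset X$, such that $P_u\times Z\to X$ is an open embedding and $[L,L]$ acts trivially on $Z$.}
\smallskip

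Let $L_0$ be the kernel of the action of $L$ on $Z$, and put $\tz=\mathfrak t\cap\mathfrak l_0$ and $d=\dim L/L_0=\operatorname{codim}\tz$. The torus $L/L_0$ acts effectively on $Z$, so
\begin{equation}\label{dimX}
\dim X=\dim P_u+\dim Z\ge\dim P_u+d .
\end{equation}
Every non-empty $B$-stable open subset of $X$ meets $Z$. We may therefore take $(K,\gamma)$ to be a generic point of $Z$, lying in any finite number of such subsets. Then $\mathfrak l_0\subset\h$.

A \emph{relation} is a linear equation valid on $\tz$. There is a \emph{break} at $j$ if $e_j,e_{j+1}$ lie in different blocks of $L$. If there is no break at $j$, then $H_j=E_{jj}-E_{j+1,j+1}$ lies in $\tz$.

\subsection{The first relation}\label{S32}
The module $\La^2\La^2V$ is irreducible of highest weight $(2,1,1)$. By Pieri's rule, $\Hom(\La^2\La^2V,V)$ has three irreducible components. Two of them make up the space of tensors
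$$\gamma_\psi(\kappa,\kappa')=\iota_{\psi\kappa}\kappa'-\iota_{\psi\kappa'}\kappa,\qquad\psi\in\Hom(\La^2V,V^*),$$
where $\iota$ is contraction. (Evaluating on four independent vectors shows that $\psi\mapsto\gamma_\psi$ is injective.)

If $\gamma$ is not of this form, its third component is non-zero. Then the $B$-semi-invariant function $e^n(\gamma(e_1\wedge e_2,e_1\wedge e_3))$ is not identically zero on $X$, which yields the relation
\begin{equation}\label{mu}
t_n=2t_1+t_2+t_3 .
\end{equation}
It fails for $H_1,H_3,H_{n-1}$, so there are breaks at $1,3,n-1$. Hence
\begin{equation}\label{Pu}
\dim P_u=4n-11+b,\qquad b\ge0 .
\end{equation}
A break at 2 contributes 1 to $b$. A break at $j$, $4\le j\le n-2$, contributes a further $(j-3)(n-1-j)$.

\begin{lem}\label{L2}
If $\gamma=\gamma_\psi$, then $\rk\psi\ge2$ and $\dim W\neq n$.
\end{lem}

\begin{proof}
Let $Y=\operatorname{im}\psi$. If $Y\subset\langle\lambda\rangle$ with $\lambda\neq0$, then $\gamma$ takes values in $\ker\lambda$ and is not onto. So $\dim Y\ge2$.

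For $\kappa\in K$ we have $\iota_{\psi\kappa}\kappa'=\iota_{\psi\kappa'}\kappa$ for all $\kappa'$. If $\psi\kappa\ne0$, the left side fills a hyperplane, so $\rk\kappa$ and $\dim Y$ are both at least $n-1$. If $\psi\kappa=0$, then $\kappa\in\La^2Y^\perp$.

Suppose that $\operatorname{codim}K=n$. Decomposable bivectors form a cone of dimension $2n-3>n$, so $K$ contains a bivector of rank 2. It must lie in $\La^2Y^\perp$, so $\dim Y\le n-2$. Consequently $K\subset\La^2Y^\perp$. But this space has codimension at least $2n-3$.
\end{proof}

For the rest of the section $\dim W=n$, so \eqref{mu} and \eqref{Pu} hold.

\subsection{Initial spaces}
Write $ij=e^i\wedge e^j$ and $(ij|kl)=ij\wedge kl$. The \emph{contents} of these monomials are $t_i+t_j$ and $t_i+t_j+t_k+t_l$. Give $e^1,\dots,e^n$ strictly decreasing degrees, chosen so that different contents have different degrees. The initial space of a subspace is the span of the top degree parts of its elements. Let
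$$A\subset\La^2V^*,\qquad\Theta\subset\La^2A$$
be the initial spaces of $\alpha^*W^*$ and $\gamma^*V^*$. Both have dimension $n$.

We may assume that $A$ and $\Theta$ are stable under the derivations $D_{ij}:e^j\mapsto e^i$, $i<j$. Indeed, as the point of $X$ varies, the Pl\"ucker vectors of either subspace span a $GL(V)$-module. On a non-empty $B$-stable open set their top parts have the largest degree occurring in this module. These top parts are then killed by the $D_{ij}$, which raise the degree.

Since $\tz$ preserves the grading and both subspaces, the contents of $A$ are the $\tz$-weights of $W$, and
\begin{equation}\label{match}
\text{on $\tz$, the contents of $\Theta$ and $t_1,\dots,t_n$ coincide as multisets.}
\end{equation}
If $\Theta$ is spanned by monomials $(ij|kl)$, then the corresponding vectors $\gamma(e_i\wedge e_j,e_k\wedge e_l)$ form a basis of $V$.

By stability $(12|13)\in\Theta$, and by \eqref{mu} we may match it with $t_n$ in \eqref{match}. Let $m$ be the largest index occurring in $\Theta$. Since $\dim\La^2\La^2\C^3=3$, we have $m\ge4$. We need two more observations.
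\begin{enumerate}
\item[(i)] If $\Theta$ contains two of $(12|14)$, $(12|15)$, $(12|23)$, there is a break at 2. Indeed, their contents equal 1 on $H_2$, and 1 is a simple eigenvalue of $H_2$.
\item[(ii)] The operators $D_{12},D_{23},D_{34}$ send $\lambda_1(12|34)+\lambda_2(13|24)+\lambda_3(14|23)$ to $(\lambda_2-\lambda_3)(13|14)$, $(\lambda_1+\lambda_2)(12|24)$, $(\lambda_2+\lambda_3)(13|23)$ respectively.
\end{enumerate}

\subsection{Counting the relations}
By \eqref{dimX} and \eqref{Pu}, the next lemma gives $\dim X\ge4n-7$. This is the inequality in Proposition \ref{P1}.

\begin{lem}\label{L3}
Either $d+b\ge5$, or else $d=3$, $b\ge1$,
$$A=\langle12,\dots,1n,23\rangle,\qquad\tz=\{t_1=t_3=t_n,\ t_2=-2t_1\}.$$
\end{lem}

\begin{proof}
\textbf{Case 1: $5\le m\le n-2$.} All contents of $\Theta$ are non-negative on $H_m$, while $H_m$ has the eigenvalue $-1$. So there is a break at $m$, and $b\ge2$. The contents matched with $t_{m+1},\dots,t_n$ give $n-m$ independent relations. Any other content gives a relation among $t_1,\dots,t_m$, which is non-trivial because its coefficients sum to 3. Thus $d\ge3$.

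\smallskip
\textbf{Case 2: $m=4<n$.} Now $\Theta$ lies in $\La^2\La^2\langle e^1,\dots,e^4\rangle$, the adjoint module of $\sl_4$. Its contents are $\sigma=t_1+\dots+t_4$ and $\sigma+(\text{root})$. The simple root vectors are $(13|14)$, $(12|24)$, $(13|23)$, and the Cartan subalgebra consists of the elements in (ii).

We claim that $\Theta$ contains two simple root vectors. A negative root vector generates a simple coroot, and hence two simple root vectors. So if the claim fails, $\Theta$ is spanned by at most four positive root vectors and at most one Cartan element. Then $n=5$, and the Cartan element is present and is killed by two of $D_{12},D_{23},D_{34}$. By (ii) it has $\lambda_1\ne0$. Thus $34\in A$, which forces $\dim A\ge6$, a contradiction.

So $\Theta$ contains all positive root vectors, except possibly that of one simple root $t_i-t_{i+1}$. By (i), $b\ge1$.

Suppose $d\le3$. Then $\tz$ contains a real $t\ne0$ with $\sigma=0$ and $t_j=0$ for $4<j<n$. By \eqref{mu}, $|t|^2:=t_1^2+\dots+t_4^2>0$. By \eqref{match}, the values of the four positive roots other than $t_1-t_4$ and $t_i-t_{i+1}$ form a sub-multiset of $t_1,\dots,t_{n-1}$. The squares of all six positive roots sum to $4|t|^2$, so
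$$(t_1-t_4)^2+(t_i-t_{i+1})^2\ge3|t|^2 .$$
The Gram matrix of these two roots has largest eigenvalue 2 for $i=2$, and 3 for $i=1,3$. Hence, up to scale, $(t_1,\dots,t_4)$ is $(2,-1,0,-1)$ with $i=1$ or $(1,0,1,-2)$ with $i=3$. In both cases the four roots take the values $2,1,0,-1$, which do not all occur among $t_1,\dots,t_{n-1}$. So $d\ge4$.

\smallskip
\textbf{Case 3: $m=n$ or $m=n-1\ge5$.} Since $1m\in A$ and $\dim A=n$, stability gives $A\subset\langle12,\dots,1n,23,24\rangle$. If $m=n$, then $A=\langle12,\dots,1n,23\rangle$. A weight vector of $\Theta$ involving $m$ is a monomial, and it generates $(12|1m)$ under the $D_{ij}$. So $\Theta$ contains $(12|1j)$ for $3\le j\le m$. These have contents $a+t_j$, where $a=2t_1+t_2$.

Let $R$ be the multiset of the other $n-m+2$ contents of $\Theta$. Denote the contents of $(12|23)$, $(13|23)$, $(13|1j)$ by
$$\xi=t_1+2t_2+t_3,\qquad\eta=t_1+t_2+2t_3,\qquad\zeta_j=2t_1+t_3+t_j .$$
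Using (ii), one sees that a weight vector of $\La^2A$ which is not a multiple of some $(1i|1j)$ generates $(12|23)$. Hence $R$ contains $\xi$, or both $\zeta_4$ and $\zeta_5$. In either case there is a break at 2 by (i), so $b\ge1$.

For $j\ge4$ the monomial $(1j|23)$ generates elements with contents $\xi,\eta,\zeta_4$. So if $m=n$, then $\Theta$ is spanned by monomials and $R$ is one of
$$\{\xi,\eta\},\qquad\{\xi,\zeta_4\},\qquad\{\zeta_4,\zeta_5\}.$$

\emph{(a) Suppose $a=0$ on $\tz$.} Then $\tz$ lies in the space $\{t_2=-2t_1,\ t_n=t_3\}$, which has coordinates $t_1,t_3,t_4,\dots,t_{n-1}$. By \eqref{match}, on $\tz$ we have $R=\{t_1,t_2\}$ if $m=n$, and $R=\{t_1,t_2,t_3\}$ if $m=n-1$.

Let $n\ge5$ and $R\ne\{\xi,\eta\}$. Then $R$ contains either $\zeta_4$ and $\zeta_5$, or $\xi=t_3-3t_1$ and a content involving one of $t_4,\dots,t_{n-1}$. This gives two more independent relations, so $d\ge4$.

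If $n=4$ and $R=\{\xi,\zeta_4\}$, then $\{t_3-3t_1,\,2t_1+2t_3\}=\{t_1,-2t_1\}$. This forces $t_3=t_1=0$, so $d=4$.

If $R=\{\xi,\eta\}$, then $m=n$, and $\xi+\eta=t_1+t_2$ gives $t_3=t_1$. So either $d\ge4$ or we have the exception in the lemma.

\emph{(b) Suppose $a\ne0$ on $\tz$.} By \eqref{match}, the weights $t_j$ split into strings in which each term is the previous one plus $a$. The strings start at the members of $R$. They end at $t_1$, at $t_2$ and, if $m=n-1$, at $t_n$. So an element of $\tz$ is determined by these end coordinates.

If $m=n-1\ge5$, this gives $d\ge n-3\ge3$ and $H_4\notin\tz$, whence $b\ge2$. If $m=n\ge6$, it gives $d\ge4$. There remains $m=n\in\{4,5\}$.

Suppose $R=\{\xi,\eta\}$, and take $t\in\tz$ with $a=1$. All $t_j$ lie in at most two classes modulo $\mathbb Z$. Summing \eqref{match} gives $t_3=t_1-n/3$, and so $\eta=t_1+1-2n/3$. Then $t_1,t_3,\eta$ lie in three different classes, a contradiction. Hence $\zeta_4\in R$.

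At every point of $Z$ the operator $\gamma(e_1\wedge e_2,e_1\wedge\cdot)$ shifts $\tz$-weights by $a$, so it is nilpotent. This condition is closed and $B$-invariant, so it holds on all of $X$. Therefore the product $[v,w]=\gamma(e_1\wedge v,e_1\wedge w)$ has $[v,\cdot]$ nilpotent for every $v$. Since $\zeta_4\in R$, the vectors $[e_2,e_3]$, $[e_2,e_4]$, $[e_3,e_4]$ are independent.

Let $n=4$. The product induced on $V/\langle e_1\rangle=\C^3$ is $S(v\times w)$ for a matrix $S$ of rank at least 2. The vanishing of all traces of $[v,\cdot]$ makes $S$ symmetric. In a basis where $S$ is diagonal, nilpotency gives $\rk S\le1$, a contradiction.

Let $n=5$, and suppose $d\le3$. Then $t_1,t_2$ are independent on $\tz$, so the five weights are distinct. By nilpotency, the weight $\zeta_4$ of $[e_3,e_4]$ is neither $t_3$ nor $t_4$. It starts a string, so it is not $t_5=t_3+a$. Thus it is $t_1$ or $t_2$ and forms a string by itself, while $t_3,t_4$ belong to the other string. Modulo $a$, this says that $t_1\equiv2t_1+2t_2$ or $t_2\equiv4t_1$. Both are false, since $t_2\equiv-2t_1$. So $d\ge4$.
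\end{proof}

\subsection{The case of equality}
Let $\dim X=4n-7$. Then the exception in Lemma \ref{L3} occurs, with $b=1$ and $\dim Z=d$. Hence $\gl(V)=\h+\mathfrak p$ and $\h\cap\mathfrak p=\mathfrak l_0$.

Put $s=t_1$, and let $i,j$ range over $4,\dots,n-1$. The $\tz$-weight spaces of $V$ are $V_s=\langle e_1,e_3,e_n\rangle$, the line $\langle e_2\rangle$ of weight $-2s$, and the lines $\langle e_j\rangle$. Those of $W$ are two planes $W_{-s},W_{2s}$ and lines of weights $s+t_j$. The space of weight $3s$ in $\gl(V)$ is $e^2\otimes V_s$. It meets $\mathfrak p$ in a line and $\mathfrak l_0$ trivially. So $\h$ contains $x_v=e^2\otimes v$ for all $v$ in some plane $S\subset V_s$.

By surjectivity and comparison of weights, $\alpha:\La^2V_s\to W_{2s}$ and $\alpha(e_2,\cdot):V_s\to W_{-s}$ are onto, with one-dimensional kernels. Let $\ell$ be the second kernel. Also $\alpha(e_2,e_j)=\alpha(e_i,e_j)=0$. Applying $x_v$ to $\alpha(e_2,\ell)=0$ and to $\alpha(e_2,e_j)=0$, we get $\alpha(S,\ell)=\alpha(S,e_j)=0$. The first of these forces $\ell\subset S$ and $\alpha(S,S)=0$.

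So on the hyperplane $N=S\oplus\langle e_2,e_4,\dots,e_{n-1}\rangle$ we have $\alpha=\omega\,r'$, where $r'$ spans $\alpha(e_2,S)$ and $\omega$ has rank 2. For $v\notin N$, surjectivity shows that $\alpha(v,\cdot)$ maps $N$ isomorphically onto a complement of $\langle r'\rangle$. Hence $N=\{v:\rk\alpha(v,\cdot)\le2\}$, and $N$ is $\h$-invariant. Exchanging the roles of $V$ and $W$, we find that $N'=\{w:\rk\beta(w,\cdot)\le2\}$ is an invariant hyperplane, and that $\beta(N',N')$ is a line $\langle r\rangle$.

We claim that $r\notin N$. Comparing weights gives $W_{2s}\subset N'$. Choose $0\ne w\in N'\cap W_{-s}$ and $v_0\in V_s\setminus S$. The vectors $r'$ and $\alpha(e_2,v_0)$ form a basis of $W_{-s}$, so $\beta(r',\alpha(e_2,v_0))=\lambda e_2$ with $\lambda\ne0$. Applying $x_v$ gives $\beta(r',\alpha(v,v_0))=\lambda v$. Thus $\beta(r',W_{2s})=S$. Since $\beta(w,W_{2s})\subset\langle r\rangle$, the vectors $w$ and $r'$ are independent. Therefore $V_s=\beta(W_{-s},W_{2s})\subset S+\langle r\rangle$, which proves the claim.

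Thus $\h$ lies in the stabilizer $\mathfrak q$ of $\langle r\rangle$, $N$ and $U=\ker\omega$, and $\dim\mathfrak q=\dim\h+1$. The identity is not in $\h$, so $\h$ contains the perfect algebra
$$\mathfrak q'=[\mathfrak q,\mathfrak q]=\sl(Q)\oplus\sl(U)\oplus\Hom(Q,U),\qquad N=Q\oplus U .$$
This algebra kills $r$ and $r'$, and $v\mapsto v'=\alpha(r,v)$ is $\mathfrak q'$-equivariant. As $\mathfrak q'N=N$, the only $\mathfrak q'$-invariant hyperplane in $W$ is $\alpha(r,N)$, so it equals $N'$. Finally, the $\mathfrak q'$-maps $N\to V$ are multiples of the inclusion, and the $\mathfrak q'$-invariant 2-forms on $N$ are multiples of $\omega$. This gives \eqref{nf}, with $c_1c_2\ne0$ because $\beta$ is onto. Proposition \ref{P1} is proved.

\section{Maximally symmetric models}

\subsection{Construction}\label{S41}
Let $E=\C^4$ be symplectic, and let $z\in\s=\sp(E)$ be semi-simple with eigenvalues $1,0,0,-1$. Write $E_j$ and $\s_j$ for the eigenspaces of $z$. For $U=\C^k$, the element $z$ grades the algebra
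$$\g=(\s\oplus\gl(U))\ltimes(E\otimes U),\qquad\dim\g=n^2-2n+7,$$
as follows:
$$\g_0=\s_0\oplus\gl(U)\oplus(E_0\otimes U),\quad\g_{\pm1}=\s_{\pm1}\oplus(E_{\pm1}\otimes U),\quad\g_{\pm2}=\s_{\pm2}.$$
Put $\h=\g_0$, $V=\g_1\oplus\g_{-2}$ and $W=\g_{-1}\oplus\g_2$. The algebra $\h$ acts faithfully on $\g_1$. The maps $\alpha,\beta$ are given by the bracket. They are onto, because $[\g_{\pm1},\g_{\pm1}]=\g_{\pm2}$ and $[\g_{\pm2},\g_{\mp1}]=\g_{\pm1}$.

A real form of $\g$ containing $z$ thus defines a non-degenerate para-complex structure on $G/H$, where $H$ is the connected centralizer of $z$. A real form containing $iz$ defines an almost complex one. The first algebra in Theorem \ref{T1} is a real form of both kinds, and the other two are of the second kind. Hence the bound is attained.

We shall need the invariant $c$ of these models. Here $N=\g_1$, $r\in\g_{-2}$, and $[r',r]=c_1z$ by \eqref{nf}. Applying $(\operatorname{ad}r)^2$ to $[v_1,v_2]=\omega(v_1,v_2)r'$ gives $2c_2=-2c_1$. So $c=-1$.

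\subsection{Uniqueness}
Suppose $\dim\sym(M,J)=n^2-2n+7$. By Lemma \ref{L1} and Proposition \ref{P1}, every orbit is open, and at each point the complexified isotropy is the stabilizer $\h$ of a special pair. Let $\g$ be the complexified symmetry algebra.

The central element $z\in\h$ is invertible on $\g/\h$. So the generalized eigenspaces of $\operatorname{ad}z$ are
$$\g_0=\h,\quad\g_1=N,\quad\g_{-2}=\langle r\rangle,\quad\g_{-1}=N',\quad\g_2=\langle r'\rangle,$$
as $\h$-modules. The brackets within $V$ and within $W$ are given by \eqref{nf}, up to an overall sign.

Write $\h=\gl(Q)\oplus\gl(U)\oplus\Hom(Q,U)$. The element $1_U$ acts on $\g$ with eigenvalues 0 and 1. Its 1-eigenspace $\mathfrak a=\Hom(Q,U)\oplus U\oplus U'$ is an abelian ideal, of the form $E\otimes U$ with $\dim E=4$. The centralizer of $\gl(U)$ acts on $E$. It splits as $\s\oplus\C1_U$, where $\s$ is the trace-free part. Thus $\g=(\s\oplus\gl(U))\ltimes(E\otimes U)$, and the graded pieces $\s_{-2},\dots,\s_2$ are $\langle r\rangle$, $Q'$, $\gl(Q)$, $Q$, $\langle r'\rangle$.

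By \eqref{nf}, an ideal of $\s$ that meets some $\s_j$ with $j\ne0$ contains all of them, and these generate a perfect subalgebra. The radical of $\s$ is graded, so it lies in $\s_0$. It then commutes with $\s_1$, and so it vanishes. Hence $\s$ is semi-simple of dimension 10, that is, $\s=\sp(4,\C)$. The module $E$ is non-trivial, so it is the standard one. The grading of $\s$ is given by an element with eigenvalues $1,0,0,-1$ on $E$. This element differs from $z$ by a multiple of $1_U$ and has the same eigenvalues, so it equals $z$. We have recovered the graded algebra of \S\ref{S41}.

It remains to determine the conjugation $\tau$ of $\g$. It preserves $\h$, $\mathfrak a$ and the radical $\C1_U\oplus\mathfrak a$. We have $\tau z=z$ in the para-complex case and $\tau z=-z$ in the almost complex case. The real element $\frac12(1_U+\tau1_U)$ lies in $1_U+(\h\cap\mathfrak a)$, so it is conjugate to $1_U$ under $\exp(\h\cap\mathfrak a)$. We may thus assume $\tau1_U=1_U$. Then $\tau$ preserves $\s\oplus\gl(U)$, the ideal $\s$ that $z$ generates in it, and $\gl(U)$. By Schur's lemma $\tau|_{\mathfrak a}=\tau_E\otimes\tau_U$, where $\tau_E,\tau_U$ are both real or both quaternionic structures. This gives the algebras listed in Theorem \ref{T1}.

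If $\tau z=z$, then $\tau_E$ preserves the line $E_1$, so it is real, and $z$ is unique up to conjugation in $\sp(4,\R)$. If $\tau z=-z$, then $E=E_0\oplus E_0^\perp$ is a sum of two real symplectic planes or of two orthogonal quaternionic lines. The element $iz$ is zero on the first summand and is a complex structure on the second. Any two such elements are conjugate by a real, respectively quaternionic, linear map preserving the form on $E$ up to sign. Such a map extends to an automorphism of the real form of $\g$. Since the real form and $z$ determine the local geometry, Theorem \ref{T1} follows.

\section{Submaximal models and local homogeneity}

\subsection{Open orbits}
Let $\dim\sym(M,J)\ge n^2-2n+6$. The set where the orbit dimension is locally constant is open and dense. At a point $o$ of this set the orbits form a foliation, so the isotropy acts trivially on the normal space to the orbit (an observation from \cite{KW1}).

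If the orbit of $o$ were not open, the isotropy would have dimension at least $n^2-4n+7$. By Proposition \ref{P1} its complexification would contain $z$, which has no zero eigenvalue on $T^\C_oM$. This contradiction proves the first claim of Theorem \ref{T3}.

\subsection{Examples}
Take coordinates $t,s\in\R$ and $x,y\in\R^{n-1}$. Put
$$X_2=\partial_{x^2}+x^1\partial_s,\qquad X_j=\partial_{x^j}\ \ (j\ne2),\qquad Y_j=\partial_{y^j}.$$
Let $\e=1$ in the para-complex case and $\e=i$ in the almost complex case. For a nowhere vanishing real function $f(t)$, put $f_\pm=t\pm\e f$ and
$$\Delta_\pm=\langle r_\pm,v_1^\pm,\dots,v_{n-1}^\pm\rangle,\qquad r_\pm=\partial_t\pm\e\partial_s,\quad v_j^\pm=X_j+f_\pm Y_j .$$
The only non-zero brackets within these frames are
$$[r_\pm,v_j^\pm]=\frac{\dot f_\pm}{2\e f}\,(v_j^+-v_j^-),\qquad[v_1^\pm,v_2^\pm]=\frac1{2\e}\,(r_+-r_-).$$
So $J$ is non-degenerate where $\dot f_+\dot f_-\ne0$. The pair $(\alpha,\beta)$ is then special, with $r=r_+$, $\omega=dx^1\wedge dx^2$, $r'=-r_-/(2\e)$ and $(v_j^+)'=-\dot f_+v_j^-/(2\e f)$. Substituting into \eqref{nf} gives
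$$c=\dot f_+/\dot f_- .$$

Let $F\in GL(n-1,\R)$ preserve $\omega$. Consider the maps
$$(t,s,x,y)\mapsto(t,\ s+\varphi(x),\ Fx+x_0,\ Fy+y_0),$$
where $\varphi$, unique up to a constant, is chosen so that $ds-x^1dx^2$ is preserved. They fix $r_\pm$ and transform the $X_j$ and the $Y_j$ by the same matrix, so they preserve $J$. They form a group of dimension
$$(k^2+2k+3)+2(n-1)+1=n^2-2n+5,$$
whose orbits are the hypersurfaces $t=\mathrm{const}$.

For $f=1$ the maps $(t,s,x,y)\mapsto(t+u,s,x,y+ux)$ also preserve $J$. So $J$ is homogeneous, with at least $n^2-2n+6$ independent symmetries. Since $c=1\ne-1$, it is not locally a maximal model. This proves Theorem \ref{T2}.

For $f=e^t$ on $t<0$, the invariant $c=(1+\e e^t)/(1-\e e^t)$ has non-zero derivative. So every symmetry preserves $t$, and there is no open orbit. By the first claim of Theorem \ref{T3}, the symmetry dimension is exactly $n^2-2n+5$. This completes the proof of Theorem \ref{T3}.

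\section{Eigenbundles of different ranks}

We prove Theorem \ref{T4}. Let $\dim V=p\le q$. Surjectivity forces $p\ge3$. If $p=3$, then $q=3$, and this case is \cite[Theorem 1]{KW2}. Let $p\ge4$, and apply \S\S\ref{S31}--\ref{S32} with $p$ in place of $n$. We must show that $\dim X\ge3p-8$.

If $\gamma$ is not of the form $\gamma_\psi$, then $\dim X\ge4p-10>3p-8$ by \eqref{dimX}--\eqref{Pu}. So let $\gamma=\gamma_\psi$. Then $\psi$ is $\h$-invariant, and so is its alternating part $\phi\in\La^3V^*$.

If $\phi\ne0$, then $\phi(e_1,e_2,e_3)\ne0$ generically, which gives the relation $t_1+t_2+t_3=0$. So there is a break at 3, and $\dim X\ge3(p-3)+1$.

If $\phi=0$, then $\psi(e_1\wedge e_2)(e_1)\ne0$ generically, which gives $2t_1+t_2=0$ and breaks at 1 and 2. Hence $\dim X\ge2p-2$, which exceeds $3p-8$ for $p\le5$. For $p\ge6$ there must be a further break. Otherwise $\psi$ would be invariant under $SL(\langle e_3,\dots,e_p\rangle)$, so it would involve only $e^1,e^2$ and have rank at most 1, contrary to Lemma \ref{L2}. Hence $\dim X\ge3p-5$. This proves the first inequality.

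For sharpness we use the standard $\mathbb Z_3$-gradings
$$\g_2^*=\sl_3\oplus V_0\oplus V_0^*,\qquad\R^7=\R\oplus V_0\oplus V_0^*,$$
with the summands in degrees $0,1,2$. Give $U=\R^{p-3}$ degree 1. Then $(\g_2^*\oplus\gl(U))\ltimes(\R^7\otimes U)$ is $\mathbb Z_3$-graded, with pieces
$$\h=\sl_3\oplus\gl(U)\oplus(V_0^*\otimes U),\qquad V=V_0\oplus U,\qquad W=V_0^*\oplus(V_0\otimes U).$$
Here $[V,V]=W$, $[W,W]=V$, and $\h$ acts faithfully on $V$. Also $\dim W=3p-6$ and $\dim\h=p^2-3p+8$, as required.

Now let $p+q=2n$ and $p<q$. Then $4\le p\le n-1$, so
$$p^2-3p+8\le(n^2-4n+7)-(n-5).$$
Hence $\dim\sym(M,J)\le n^2-2n+7$, and equality requires $(p,q)=(4,6)$ and $\dim X=4$.

In that case the estimates above show that $\phi\ne0$ and that $\h$ is the whole stabilizer of $\phi$. Working over $\R$, we get $V=V_0\oplus U$ with $U=\ker\phi$ a line, $W=\La^2V$, and $\h=\sl_3\oplus\R1_U\oplus\Hom(V_0,U)$. The symmetry algebra $\g$ is transitive. The generalized eigenspaces of $\operatorname{ad}1_U$ on it are the $\sl_3$-modules
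$$\g^0=\sl_3\oplus V_0\oplus V_0^*\oplus\R1_U,\qquad\g^1=V_0^*\oplus\R\oplus V_0 .$$
They are multiplicity free, so they are eigenspaces. The quotient $\g^0/\R1_U$ is a 14-dimensional symmetry algebra of a non-degenerate structure in dimension 6, so it is $\g_2^*$ by \cite[Theorem 1]{KW2}. The abelian ideal $\g^1$ is a non-trivial 7-dimensional module over it. Thus $\g=(\g_2^*\oplus\R)\ltimes\R^7$, and the $\sl_3$-decompositions identify $\h,V,W$ with those of the model above. Theorem \ref{T4} is proved.

\end{document}
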